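\documentclass[a4paper,12pt]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The Han--Paulsen theorem without duality]{The Han--Paulsen approximation theorem without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Han and Paulsen that a
unital completely positive map between operator systems carries
minimal tensor cones into maximal tensor cones exactly when it
factors approximately through matrix algebras. The tensor condition
is tested on the functions on a finite set, ordered so that a
function is positive when it approximately dominates a map that
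factors through a matrix algebra. No dual operator system, extension
theorem or support projection is needed.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the approximation theorem of Han and Paulsen
\cite[Theorem~3.1]{HP}, in its full form for maps. The theorem says
that a unital completely positive map $\Phi : \cl S \to \cl T$ induces
a completely positive map
$\cl R \otimes_{\min} \cl S \to \cl R \otimes_{\max} \cl T$ for every
operator system $\cl R$, or just for every finite dimensional one,
precisely when $\Phi$ is a point-norm limit of unital completely
positive factorizations through matrix algebras. Our proof works
directly from the definitions of the two tensor products. Its new
element is the operator system $\cl R$ to which the hypothesis is
applied.

For the identity map of a $C^*$-algebra, the passage from nuclearity
to approximate factorization is due to Choi and Effros \cite{CE2} and
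to Kirchberg \cite{Ki}. Kavruk, Paulsen, Todorov and Tomforde
\cite{KPTT1} developed the tensor theory of operator systems, and Han
and Paulsen saw that in this setting the result becomes both more
general and easier. Their theorem has recently been used by Araiza,
Kroell, Russell and Sinclair \cite{AKRS} to express several other
nuclearity properties as factorization properties.

To obtain a factorization on a finite dimensional subsystem
$E \subset \cl S$, Han and Paulsen take $\cl R = E^*$. This choice
calls for four ingredients:
\begin{enumerate}
\item the theorem of Choi and Effros that $E^*$ is an operator system
for a suitable order unit \cite[Corollary~4.5]{CE1};
\item the correspondence between completely positive maps
$E \to \cl S$ and positive elements of $E^* \otimes_{\min} \cl S$
\cite[Lemma~8.4]{KPTT2};
\item a support projection argument, which turns a completely positive
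map $E \to M_n$ into a unital one;
\item Arveson's extension theorem \cite{Ar}, which extends that map to
$\cl S$.
\end{enumerate}
The closest later work known to us also rests on duality. Han
\cite[Section~5]{H} replaces $E^*$ by its unitization in the sense of
Werner, and Ng \cite[Theorem~16]{Ng} describes the maximal cone of two
finite dimensional systems by factorizations of maps defined on a
dual.

We use none of (1)--(4). In place of $E$ we take a finite set $X$ of
self-adjoint contractions in $\cl S$ with $1 \in X = -X$, and in place
of $E^*$ the space of \emph{all} functions on $X$. A matrix valued
function is declared positive if, up to an arbitrarily small error, it
dominates on $X$ a map that factors through a unital completely
positive map $\cl S \to M_k$. The constant function $1$ is then
visibly an order unit, and the inclusion of $X$ in $\cl S$ is positive
in the minimal tensor product by construction. The maps into $M_k$ are
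unital and defined on all of $\cl S$ from the start, so they need not
be normalized or extended. The hypothesis gives a one-sided estimate
on $X$, and the symmetry of $X$ makes it a norm estimate.

We keep three ideas from \cite{HP}: applying the hypothesis to one
canonical tensor, reading $\alpha(P \otimes Q)\alpha^*$ as the image
of $P$ under a completely positive map, and using a state to make the
map out of $M_k$ unital. The small error allowed in our cones is the
Archimedeanization of \cite{PT, PTT}. Our proof of the easy
implication is the one in \cite{HP}, with its standard ingredients
written out.

Section~2 recalls the definitions. In Section~3 we prove the theorem
and record its consequences for nuclear operator systems and
$C^*$-algebras.

\section{Preliminaries}

We abbreviate completely positive to \emph{cp} and unital completely
positive to \emph{ucp}. An \emph{operator system} is a complex
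$*$-vector space $\cl V$ with a nonzero self-adjoint element $1$ and
convex cones $M_n(\cl V)^+$ of self-adjoint matrices such that, with
$1_n = I_n \otimes 1$,
\begin{enumerate}
\item[(O1)] for each self-adjoint $v \in M_n(\cl V)$ there is $r>0$
with $v + r1_n \in M_n(\cl V)^+$;
\item[(O2)] if $v + \ep 1_n \in M_n(\cl V)^+$ for all $\ep>0$, then
$v \in M_n(\cl V)^+$;
\item[(O3)] $\beta M_n(\cl V)^+ \beta^* \subset M_m(\cl V)^+$ for all
$\beta \in M_{m,n}$;
\item[(O4)] $M_n(\cl V)^+ \cap -M_n(\cl V)^+ = \{0\}$.
\end{enumerate}
Up to unital complete order isomorphism, these are the unital
self-adjoint subspaces of the algebras $\cl B(\cl H)$
\cite[Theorem~4.4]{CE1}. As in \cite{HP, KPTT1}, we do not distinguish
the two descriptions. For self-adjoint $v$, the inequality
$\|v\| \le r$ means $-r1 \le v \le r1$. Compressing to finite
dimensional subspaces of $\cl H$ shows that a matrix over $\cl V$ is
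positive as soon as its image under every ucp map $\cl V \to M_k$,
$k \in \bb N$, is positive.

For operator systems $\cl R$ and $\cl V$, the \emph{minimal} and
\emph{maximal} tensor products of \cite{KPTT1} are the following
operator system structures on the algebraic tensor product
$\cl R \otimes \cl V$, with unit $1 \otimes 1$. A matrix $z=[z_{ij}]$
lies in $M_n(\cl R \otimes_{\min} \cl V)^+$ when
$$[(\rho \otimes \varphi)(z_{ij})] \ge 0
\quad \text{for all $k,l$ and all ucp maps }
\rho : \cl R \to M_k,\ \varphi : \cl V \to M_l .$$
It lies in $M_n(\cl R \otimes_{\max} \cl V)^+$ when, for every
$\ep>0$, the matrix $z + \ep 1_n \otimes 1$ belongs to
$$D_n(\cl R, \cl V) = \{ \alpha (P \otimes Q) \alpha^* :
P \in M_k(\cl R)^+,\ Q \in M_l(\cl V)^+,\ \alpha \in M_{n,kl},\
k,l \in \bb N \}.$$
Taking direct sums of the matrices $P$ and of the matrices $Q$ shows
that $D_n(\cl R, \cl V)$ is closed under addition. We identify
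$M_n(\cl R \otimes \cl V)$ with $M_n(\cl R) \otimes \cl V$.

For a finite set $X$, let $\bb C^X$ be the space of complex functions
on $X$ with the pointwise involution. We regard $\bb C^X \otimes \cl V$
as the space of functions $X \to \cl V$, by
$(r \otimes v)(x) = r(x)v$. In particular, $M_n(\bb C^X)$ consists of
the functions $X \to M_n$, and $(\id \otimes \gamma)(f) = \gamma \circ f$
for every linear map $\gamma$ on $\cl V$.

\section{A direct proof of the approximation theorem}

We now prove the theorem. No completeness or separability is assumed.

\begin{thm}[Han--Paulsen]\label{main}
For a ucp map $\Phi : \cl S \to \cl T$ between operator systems, these
conditions are equivalent:
\begin{enumerate}
\item[(i)] for every operator system $\cl R$, the map
$\id \otimes \Phi : \cl R \otimes_{\min} \cl S \to
\cl R \otimes_{\max} \cl T$ is cp;
\item[(ii)] the same holds for every finite dimensional operator
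system $\cl R$;
\item[(iii)] $\Phi$ is the point-norm limit of a net
$\psi_\lambda \circ \varphi_\lambda$, where
$\varphi_\lambda : \cl S \to M_{k_\lambda}$ and
$\psi_\lambda : M_{k_\lambda} \to \cl T$ are ucp.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) is a special case of (i).

\medskip

(iii) $\Rightarrow$ (i). Let $z \in M_n(\cl R \otimes_{\min} \cl S)^+$
and $\delta>0$. Write $z = \sum_{s=1}^m a_s \otimes x_s$ with
$a_s \in M_n(\cl R)$ and $x_s \in \cl S$ self-adjoint and
$\|a_s\| \le 1$. Choose ucp maps $\varphi : \cl S \to M_k$ and
$\psi : M_k \to \cl T$ such that each
$t_s = \Phi(x_s) - \psi(\varphi(x_s))$ has norm at most $\delta$.

Expand $(\id \otimes \varphi)(z) = \sum_{i,j} P_{ij} \otimes E_{ij}$ in
the matrix units of $M_k$. By the definition of the minimal cone,
every ucp map from $\cl R$ to a matrix algebra sends
$P = [P_{ij}] \in M_k(M_n(\cl R))$ to a positive matrix, so $P \ge 0$.
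Also $Q = [\psi(E_{ij})] \ge 0$. With
$\alpha = \sum_i e_i \otimes I_n \otimes e_i$, where $e_1, \dots, e_k$
are the standard unit rows, we get
$$(\id \otimes (\psi \circ \varphi))(z)
= \sum_{i,j} P_{ij} \otimes \psi(E_{ij})
= \alpha (P \otimes Q) \alpha^* \in D_n(\cl R, \cl T).$$
Moreover, for each $s$,
$$a_s \otimes t_s + \delta 1_n \otimes 1
= \tfrac12 (1_n + a_s) \otimes (\delta 1 + t_s)
+ \tfrac12 (1_n - a_s) \otimes (\delta 1 - t_s)
\in D_n(\cl R, \cl T).$$
The sum of these $m+1$ elements is
$(\id \otimes \Phi)(z) + m \delta 1_n \otimes 1$. Since $\delta$ is
arbitrary, $(\id \otimes \Phi)(z)$ lies in
$M_n(\cl R \otimes_{\max} \cl T)^+$.

\medskip

(ii) $\Rightarrow$ (iii). Call a map $\theta$ from $\cl S$ to an
operator system $\cl V$ \emph{factorable} if
$\theta = \psi \circ \varphi$ for some ucp map
$\varphi : \cl S \to M_k$ and some cp map $\psi : M_k \to \cl V$. The
factorable maps form a convex cone containing $0$: to factor
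$\psi_1 \circ \varphi_1 + \psi_2 \circ \varphi_2$, use
$\varphi_1 \oplus \varphi_2$, apply $\psi_1$ and $\psi_2$ to the two
diagonal blocks, and add.

Fix a finite set $X$ of self-adjoint contractions in $\cl S$ with
$1 \in X = -X$. Let $C(\cl V)$ be the convex cone of self-adjoint
functions $f : X \to \cl V$ such that for every $\ep>0$ some
factorable $\theta : \cl S \to \cl V$ satisfies
\begin{equation}\label{dom}
\theta(x) \le f(x) + \ep 1 \qquad (x \in X).
\end{equation}
These cones have four properties.
\begin{enumerate}
\item[(a)] \emph{Every function with values in $\cl V^+$ lies in
$C(\cl V)$.} Take $\theta = 0$.
\item[(b)] \emph{If $f + \delta 1 \in C(\cl V)$ for all $\delta>0$,
then $f \in C(\cl V)$.} This is immediate from the definition.
\item[(c)] \emph{If $f \in C(\cl V)$ and $\gamma : \cl V \to \cl W$ is
cp, then $\gamma \circ f \in C(\cl W)$.} Indeed,
$\gamma \circ \theta$ is factorable, and \eqref{dom} gives
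$\gamma(\theta(x)) \le \gamma(f(x)) + \ep \|\gamma(1)\| 1$.
\item[(d)] \emph{If $f$ and $-f$ lie in $C(\cl V)$, then $f=0$.} Let
$\theta$ and $\theta'$ satisfy \eqref{dom} for $f$ and $-f$. Then
$\theta(1) \le \theta(1) + \theta'(1) \le 2\ep 1$. As $x \ge -1$ for
$x \in X$, we get
$f(x) + \ep 1 \ge \theta(x) \ge -\theta(1) \ge -2\ep 1$. Thus
$f(x) \ge 0$, and likewise $-f(x) \ge 0$.
\end{enumerate}
For matrix algebras, (a)--(d) give (O1)--(O4). Hence
$\cl R_X = \bb C^X$, with the constant function $1$ as unit and with
the cones
$$M_n(\cl R_X)^+ = C(M_n),$$
is a finite dimensional operator system.

Let $u \in \cl R_X \otimes \cl S$ be the inclusion $X \to \cl S$. Any
ucp map $\varphi : \cl S \to M_l$ is itself factorable, so
$$(\id \otimes \varphi)(u) = \varphi|_X \in C(M_l) = M_l(\cl R_X)^+ .$$
Therefore $(\rho \otimes \varphi)(u) \ge 0$ for all ucp maps
$\rho : \cl R_X \to M_k$, which says that
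$u \in (\cl R_X \otimes_{\min} \cl S)^+$.

By (ii), $\Phi|_X = (\id \otimes \Phi)(u)$ is positive in
$\cl R_X \otimes_{\max} \cl T$. So for each $\delta>0$ there are
$P \in C(M_k)$, $Q \in M_l(\cl T)^+$ and $\alpha \in M_{1,kl}$ with
$$\Phi(x) + \delta 1 = \alpha (P(x) \otimes Q) \alpha^*
\qquad (x \in X).$$
The map $A \mapsto \alpha (A \otimes Q) \alpha^*$ from $M_k$ to $\cl T$
is cp, so $\Phi|_X + \delta 1 \in C(\cl T)$ by (c). By (b),
$\Phi|_X \in C(\cl T)$. Given $\ep>0$, choose a factorable map
$\theta = \psi' \circ \varphi$ satisfying \eqref{dom} for
$f = \Phi|_X$. Using \eqref{dom} at both $x$ and $-x$, we obtain
$$\|\theta(x) - \Phi(x)\| \le \ep \qquad (x \in X).$$

It remains to make $\psi'$ unital. The element
$b = (1+\ep)1 - \theta(1)$ satisfies $0 \le b \le 2\ep 1$, and
$\psi'(I) = \theta(1)$. Hence
$\psi(A) = (1+\ep)^{-1}(\psi'(A) + A_{11} b)$ defines a ucp map, and
for $x \in X$,
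$$(1+\ep) \|\psi(\varphi(x)) - \Phi(x)\|
\le \|\theta(x) - \Phi(x)\| + \|b\| + \ep \|\Phi(x)\| \le 4\ep .$$
Direct the pairs $\lambda = (X, \ep)$ by increasing $X$ and decreasing
$\ep$. Since the self-adjoint contractions span $\cl S$, the resulting
maps $\varphi_\lambda$ and $\psi_\lambda$ satisfy (iii).
\end{proof}

Recall that $\cl S$ is \emph{nuclear} if
$\cl R \otimes_{\min} \cl S = \cl R \otimes_{\max} \cl S$ for every
operator system $\cl R$. The case of the identity map is
\cite[Corollary~3.2]{HP}.

\begin{cor}\label{nuclear}
An operator system $\cl S$ is nuclear exactly when $\id_{\cl S}$ is a
point-norm limit of compositions of ucp maps
$\cl S \to M_k \to \cl S$. Nuclearity need only be tested against
finite dimensional operator systems.
\end{cor}

The classical theorem follows as in \cite[Corollary~3.3]{HP}.

\begin{cor}[Choi--Effros, Kirchberg]
For a unital $C^*$-algebra $\cl A$, the minimal and maximal
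$C^*$-norms on $\cl B \otimes \cl A$ agree for every unital
$C^*$-algebra $\cl B$ exactly when $\id_{\cl A}$ is a point-norm limit
of compositions of ucp maps $\cl A \to M_k \to \cl A$.
\end{cor}

\begin{proof}
The condition on the norms holds if and only if $\cl A$ is nuclear as
an operator system \cite[Corollary~4.10, Theorem~5.12 and
Corollary~6.8]{KPTT1}, a fact proved there without the approximation
theorem. Now apply Corollary~\ref{nuclear}.
\end{proof}

\begin{rem}
The construction also lets us prescribe the maps $\varphi_\lambda$.
Suppose that $\cl S \subset \cl B(\cl H)$, that $(p_i)$ is an
increasing net of nonzero finite rank projections converging strongly
to the identity, and that $c_i : \cl S \to \cl B(p_i \cl H)$ is the
compression. Then each $\varphi_\lambda$ in Theorem~\ref{main} can be
chosen among the $c_i$.

To see this, call a map factorable only if it has the form
$\psi \circ c_i$ with $\psi$ cp. These maps still form a convex cone,
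because $c_i$ is a compression of $c_j$ for $j \ge i$, and (a)--(d)
hold as before. Only the positivity of $u$ needs another look. For a
ucp map $\rho : \cl R_X \to M_k$, put
$y = (\rho \otimes \id)(u) \in M_k(\cl S)$. The argument above gives
$(\id \otimes c_i)(y) = (\rho \otimes c_i)(u) \ge 0$ for all $i$, so
$y \ge 0$. Hence
$(\rho \otimes \varphi)(u) = (\id \otimes \varphi)(y) \ge 0$ for every
ucp map $\varphi : \cl S \to M_l$, and the rest of the proof is
unchanged. Reductions to compressions are known (compare \cite{DP});
here no separate approximation argument is required.
\end{rem}

\end{document}
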